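\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\epsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{The exceptional set in Davie's uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davie proved that the equation
\[dx(t)=dW(t)+f(t,x(t))dt\]
in $\R^d$, with $f$ bounded and Borel, is uniquely solvable along almost every Brownian path $W$. We show that, outside a set of paths having zero capacity of every order, unique solvability persists when $W$ is replaced by $\sigma W+h$, simultaneously for all invertible matrices $\sigma$ and all real analytic functions $h$. With smooth $h$ this can fail for almost every $W$. More generally we find the exact restriction on the metric entropy of the family of perturbations $h$, both for bounded $f$ and for $f\in L^q_tL^p_x$ with $d/p+2/q\leq1$, $p>d$, $p\geq2$.
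\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $X$ be the space of continuous functions $[0,1]\rightarrow\R^d$, with the supremum norm $\|\cdot\|$, and let $f:[0,1]\times\R^d\rightarrow\R^d$ be a Borel function. This paper concerns the equation
\begin{equation}\label{eq1}
x(t)=x_0+w(t)-w(s)+\int_s^tf(r,x(r))dr
\end{equation}
driven by a path $w\in X$. A solution is a continuous function for which the integral converges absolutely and (\ref{eq1}) holds. We call $w$ {\em good} if (\ref{eq1}) has exactly one solution on $[s,s']$ for every $x_0\in\R^d$ and all $0\leq s<s'\leq1$.

Davie \cite{dav} proved that, for bounded $f$ and a fixed initial condition, there is exactly one solution along almost every path of a standard Brownian motion $W$. Shaposhnikov \cite{sha} gave another proof, using the stochastic flow. Anzeletti, L\^e and Ling \cite{all} showed that almost every path is good when $f\in L^q_tL^p_x$ satisfies the condition $d/p+2/q<1$ of Krylov and R\"ockner \cite{kr}, and Hao and L\^e \cite{hl} have treated multiplicative noise. For the critical case $d/p+2/q=1$, see \cite{bfgm} for almost every starting point and \cite{rz,lz} for strong solutions.

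We ask how small the set of paths which are not good really is. One test is capacity. A set of Brownian paths is {\em slim} if all its Malliavin capacities vanish, and a property holds for {\em quasi-every} $W$ if it holds outside a slim set; see \cite{mal} and Lemma \ref{slim}. Slim sets have probability zero. Another test is to let an opponent look at the whole of $W$ and then add to it any function $h$ from a given set $K\subset X$. A single fixed $h$ does no harm, since it can be absorbed into $f$. The question is how large $K$ can be. Additive perturbations of regularising paths are studied in \cite{cg} and \cite[Section 5.4]{gg}, by estimates which lose regularity; for a bounded drift and Brownian noise there is none to spare.

For an interval $I\subset[0,1]$, let $H_K(n,I)$ be the logarithm of the least number of balls of radius $2^{-n}$ in $C(I,\R^d)$ which cover the restrictions to $I$ of the members of $K$. Put $H_K(n)=H_K(n,[0,1])$. We assume throughout that
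\begin{equation}\label{pq}
p,q\in[2,\infty],\qquad p>d,\qquad \frac dp+\frac2q\leq1,
\end{equation}
and write $f\in L^{q,p}$ if $t\mapsto\|f(t,\cdot)\|_p$ belongs to $L^q(0,1)$. Bounded drifts are covered by $p=q=\infty$. Define
\[\gamma=1\quad\text{if }\ \frac dp+\frac2q<1,\qquad\qquad\gamma=q-1\quad\text{if }\ \frac dp+\frac2q=1.\]
Our main result is the following.

\begin{thm}\label{mth} Let $H:\mathbb N\rightarrow[1,\infty)$ be nondecreasing and bounded by a polynomial.

{\rm(a)} Suppose that
\begin{equation}\label{crit}
\sum_{n=1}^\infty\left(\frac n{H(n)}\right)^\gamma=\infty.
\end{equation}
Let $f\in L^{q,p}$ and let $K\subset X$ satisfy $H_K\leq H$. Then, for quasi-every Brownian path $W$, the path $\sigma W+h$ is good for every invertible $d\times d$ matrix $\sigma$ and every $h\in K$.

{\rm(b)} Suppose that the series converges. Then there are $f\in L^{q,p}$ and a compact $K\subset X$ with $H_K\leq H$ such that, for almost every $W$, there is $h\in K$ for which {\rm(\ref{eq1})}, with $w=W+h$, $s=0$ and $x_0=0$, has two distinct solutions. When $\gamma=1$, $f$ can be taken continuous and compactly supported.
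\end{thm}

So for bounded drifts, and in the whole Krylov--R\"ockner range, entropy $n^2\log n$ is allowed and entropy $n^2(\log n)^{1+\E}$ is not. In Section \ref{app} we apply the method to classes of smooth functions. All real analytic $h$ can be allowed at once, but the Gevrey functions of any order greater than 1 cannot, and Theorem \ref{dc} locates the boundary exactly.\vspace{.2cm}\\
{\bf Idea of proof.} Suppose $f$ is bounded. If two solutions separate, then for each $n=2^k$ their distance has to grow from $2^{-2n}$ to $2^{-n}$. Such growth in time $t$ has probability at most about $e^{-cn^2/t}$, and it can be detected from the driving path at resolution $2^{-Cn}$. At this resolution the opponent has about $e^{H(Cn)}$ choices, so needs time at least $cn^2/H(Cn)$. Condition (\ref{crit}) says that these times have an infinite sum. Section \ref{bes} contains the probability estimate and Section \ref{pf} the proof of (a). The examples for (b) are in Section \ref{ex}.\vspace{.2cm}\\
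{\bf A reduction.} With $u=x-w$, equation (\ref{eq1}) becomes
\begin{equation}\label{eq2}
u(t)=y+\int_s^tf(r,w(r)+u(r))dr,
\end{equation}
where $y\in\R^d$ is arbitrary. We abbreviate $\int_Ig(r,w(r)+u(r))dr$ to $\int_Ig(w+u)$. A countable union of slim sets is slim, so in (a) we may confine $\sigma$ to a compact set $\Sigma$ of invertible matrices. Put
\[\theta=\frac dp<1,\qquad q_0=\frac2{1-\theta}\geq2,\qquad\kappa=1-\frac dp-\frac2q=\frac2{q_0}-\frac2q.\]
If $\kappa=0$ then $q=q_0<\infty$. If $\kappa>0$ we may decrease $q$ so that it is finite, keeping $\kappa>0$. After changing $f$ for a null set of times, we may assume that $F(t)=1+\|f(t,\cdot)\|_p$ is always finite.\vspace{.2cm}\\
{\bf Remark.} The endpoint $(p,q)=(d,\infty)$ has to be excluded for $d\geq2$. Luo and Zhao \cite{lz} give a drift in that class with a weak solution but no strong solution, so by the Yamada--Watanabe theorem even pathwise uniqueness fails. Note also that (\ref{crit}) is exact as a condition on $H$; we do not characterise the individual sets $K$ for which the conclusion of (a) holds.

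\section{The basic estimate}\label{bes}

For an interval $I$ put $\cl I=\int_IF^{q_0}dt$, so that $|I|\leq\int_IF^2dt\leq\cl I$. Call a real Borel function $g$ {\em admissible} if $\|g(t,\cdot)\|_p\leq F(t)$ for all $t$. Fix a smooth probability density $\rho$ supported in the unit ball of $\R^d$. A subscript $j$ on a function of $(t,x)$ denotes convolution in $x$ with $2^{jd}\rho(2^jx)$. Let $Q=|f|^2$. For admissible $g$, H\"older's inequality gives
\begin{equation}\label{der}
|\nabla^kg_j(t,x)|\leq C(k)2^{(k+\theta)j}F(t),\qquad|\nabla^kQ_j(t,x)|\leq C(k)2^{(k+2\theta)j}F(t)^2.
\end{equation}
A {\em $j$-trajectory} for $w$ is a solution, on some interval, of $\dot v=f_j(t,w+v)$. Along it, $J(s,t)$ denotes the derivative of $v(t)$ with respect to $v(s)$, so that $\partial_tJ=\nabla f_j(t,w+v)J$. Matrices carry the operator norm. In this section constants depend only on $d,p,q,f,\rho$ and $\Sigma$.

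\begin{prop}\label{be} Let $w=\sigma W+h$, where $\sigma\in\Sigma$ and $h\in X$ are not random. Let $I=[s,t]$, let $g$ be admissible, let $m$ be an even positive integer, and let $v$ be the $j$-trajectory with $v(s)=y$. There are constants $C,C_1$ such that
\[\int_{|y|\leq R}\IE Y\,dy\leq CR^{2d}\qquad(R\geq1)\]
for each of the following random variables $Y$:
\begin{enumerate}
\item[(i)] $\exp\left|2^j\int_I(g_{j+1}-g_j)(w+y)\right|$;
\item[(ii)] $\exp\left|\cl I^{-1/q_0}\int_I\partial_kg_j(w+y)\right|$, where $1\leq k\leq d$;
\item[(iii)] $d^{-m}|J(s,t)|^m\exp(-C_1m^{q_0}\cl I)$;
\item[(iv)] $d^{-m}|J(s,t)|^m\exp\left(-C_1m^2\int_IQ_i(w+v)\right)$, if $\kappa>0$, $i\leq j$ and $m^2\leq2^{\kappa i}$;
\item[(v)] $\exp\left|2^{\kappa i}\int_I(Q_{i+1}-Q_i)(w+v)\right|$, if $\kappa>0$.
\end{enumerate}
\end{prop}

Parts (i) and (ii) are averaged forms of the basic estimate of \cite{dav}. Bounds of type (iii) were proved for $\kappa>0$ by Rezakhanlou \cite{rez}. The purpose of (iv) is to replace $m^{q_0}$ by $m^2$. We use an energy inequality for the parabolic system satisfied by the moments of $J$. This method comes from Beck, Flandoli, Gubinelli and Maurelli \cite{bfgm}; see also \cite{lz}.

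Let $b$, $c$ and $G^1,\dots,G^d$ be functions of $(r,x)$ with values in $\R^d$, $\R$ and the $N\times N$ matrices respectively. Assume that they are smooth in $x$, and that each $x$-derivative of order $\geq0$ is bounded by an integrable function of $r$. Write $\dv G=\sum\partial_kG^k$ and $|G|^2=\sum|G^k|^2$. Solve
\[dx=b(r,x)dr+\sigma dW,\quad x(s)=z,\qquad\dot M=(\dv G+c)(r,x(r))M,\quad M(s)=1.\]
For a unit row vector $\ell$ and fixed $t$ put $V(s,z)=\ell\,\IE M(t)$. Let $\zeta(z)=(1+|z|^2)^{-d/2}$.

\begin{lemma}\label{en} There are positive $C_0,C,\eta$, depending only on $d$ and $\Sigma$, with the following property. If $\Lambda\geq0$ is integrable and
\[\int\{C_0(|b|^2+|G|^2)+2c\}U^2dx\leq\eta\|\nabla U\|_2^2+\Lambda(r)\|U\|_2^2\]
for almost all $r\in[s,t]$ and all $U\in H^1(\R^d)$, then $\|\zeta V(s,\cdot)\|_2^2\leq C\exp\int_s^t\Lambda$.
\end{lemma}

\begin{proof} The function $V$ and its $z$-derivatives are bounded, $V(t,\cdot)=\ell$, and with $a=\sigma\sigma^T$ we have
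\[-\partial_sV=\tfrac12\dv(a\nabla V)+b\cdot\nabla V+V(\dv G+c)\]
in time-integrated form. For coefficients smooth in time this is the backward Kolmogorov equation, and the general case follows by mollifying in time.

Put $U=\zeta V$ and $\xi=\nabla\zeta/\zeta$, so that $|\xi|\leq d$. Then $\zeta\nabla V=\nabla U-\xi U$ and $\nabla(\zeta^2V)=\zeta(\nabla U+\xi U)$. Multiplying the equation by $\zeta^2V$ and integrating by parts, we get
\[\begin{split}-\frac d{ds}\|U\|_2^2\leq\int\big\{&-a\nabla U\cdot\nabla U+(a\xi\cdot\xi)|U|^2+2|b||U|(|\nabla U|+d|U|)\\&+4|G||U||\nabla U|+2c|U|^2\big\}dz.\end{split}\]
For suitable $\eta$ and $C_0$ the right side is at most
\[-\eta\|\nabla U\|_2^2+\int\{C_0(1+|b|^2+|G|^2)+2c\}|U|^2dz.\]
By the hypothesis, applied to each component of $U$, this is at most $(C_0+\Lambda)\|U\|_2^2$. Since $\zeta\in L^2$, Gronwall's inequality gives the result.
\end{proof}

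\begin{lemma}\label{fb} For every $\eta>0$ there is $C$ such that, for $U\in H^1(\R^d)$ and $P\in L^{p/2}(\R^d)$,
\begin{equation}\label{f1}
\int|P|U^2dx\leq\eta\|\nabla U\|_2^2+C\|P\|_{p/2}^{q_0/2}\|U\|_2^2,
\end{equation}
and, if $\kappa>0$ and $i\leq j$,
\begin{equation}\label{f2}
2^{\kappa i}\left|\int(Q_j-Q_i)(t,x)U^2dx\right|\leq\eta\|\nabla U\|_2^2+CF(t)^q\|U\|_2^2.
\end{equation}
\end{lemma}

\begin{proof} Let $r=2p/(p-2)$. The Gagliardo--Nirenberg inequality reads $\|U\|_r\leq C\|U\|_2^{1-\theta}\|\nabla U\|_2^\theta$. With the inequalities of H\"older and Young it gives (\ref{f1}). It also gives $\|U(\cdot+z)-U\|_r\leq C|z|^{1-\theta}\|\nabla U\|_2$. Moving the mollifiers from $Q$ to $U^2$, we therefore bound the left side of (\ref{f2}) by
\[C2^{\kappa i}F^2\|U\|_r\sup_{|z|\leq2^{-i}}\|U(\cdot+z)-U\|_r\leq C2^{-2i/q}F^2(\|\nabla U\|_2^2+\|U\|_2^2).\]
This proves (\ref{f2}) when $F(t)\leq\delta2^{i/q}$, for a small $\delta$ depending on $\eta$. Otherwise we use (\ref{f1}), noting that $\kappa qq_0/2=q-q_0$ and so $(2^{\kappa i}F^2)^{q_0/2}\leq CF^q$.
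\end{proof}

\begin{proof}[Proof of Proposition \ref{be}] Translating $f(r,\cdot)$ and $g(r,\cdot)$ by $h(r)$ does not change $F$, so we may take $h=0$. By the Markov property it suffices to apply Lemma \ref{en} with $z=y+\sigma W(s)$, because the Cauchy--Schwarz inequality gives
\[\int_{|y|\leq R}\IE|V(s,y+\sigma W(s))|dy\leq CR^{2d}\|\zeta V(s,\cdot)\|_2.\]
In (i), (ii) and (v) we take $N=1$ and treat the two signs of the integral separately.

For (i), the field $\psi(x)=x\int_1^2\lambda^{d-1}\rho(\lambda x)d\lambda$ has divergence $2^d\rho(2x)-\rho(x)$. Hence $2^j(g_{j+1}-g_j)=\dv G$ with $G=g*(2^{jd}\psi(2^j\cdot))$, and $\|G\|_p\leq CF$. Take $b=0$ and $c=0$; then (\ref{f1}) allows $\Lambda=CF^{q_0}$. For (ii) take $G=\cl I^{-1/q_0}g_je_k$, where $e_k$ is the $k$th basis vector, and $\Lambda=CF^{q_0}/\cl I$. For (v) take $b=f_j$, $G=0$ and $c=\pm2^{\kappa i}(Q_{i+1}-Q_i)$; Lemma \ref{fb} allows $\Lambda=CF^q$.

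For (iii) and (iv) take $b=f_j$. Since $\nabla f_j=\sum_k\partial_k(f_je_k^T)$, the tensor power $J^{\otimes m}$ solves $\dot M=(\dv G)M$, where $G^k$ is the sum of the $m$ operators which act as $f_je_k^T$ on one factor. Thus
\[|b|^2+|G|^2\leq(1+d)m^2|f_j|^2\leq(1+d)m^2Q_j.\]
For the unit vector $\ell=d^{-m/4}(\sum_ke_k^T\otimes e_k^T)^{\otimes m/2}$ we have $\ell J^{\otimes m}e_k^{\otimes m}=d^{-m/4}|Je_k|^m$. Also $|J|^m\leq d^{m/2}\sum_k|Je_k|^m$. Hence
\[d^{-m}\,\IE\left(|J(s,t)|^m\exp\int_Ic(r,x(r))dr\right)\leq d\,|V(s,z)|.\]
For (iii) take $c=0$ and, by (\ref{f1}), $\Lambda=Cm^{q_0}F^{q_0}$. For (iv) take $c=-C_1m^2Q_i$ with $2C_1\geq C_0(1+d)$. The expression in braces in Lemma \ref{en} is then at most $C_0(1+d)m^2(Q_j-Q_i)$, and (\ref{f2}) allows $\Lambda=CF^q$.
\end{proof}

\section{Proof of Theorem \ref{mth}(a)}\label{pf}

We prove a version which is local in time, as this is needed in Section \ref{app}. Put
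\[\beta(n,I)=\left(1+n^{-1-1/\gamma}H_K(n,I)\right)^{-\gamma}.\]
This does not decrease when $I$ is made smaller.

\begin{prop}\label{loc} Let $f\in L^{q,p}$. Suppose that $H_K(n)$ is bounded by a polynomial and that
\begin{equation}\label{lc}
\sum_k\beta(2^k,I_k)=\infty
\end{equation}
for every sequence $(I_k)_{k\geq k_0}$ of non-overlapping subintervals of $[0,1]$. Then the conclusion of Theorem {\rm\ref{mth}(a)} holds.
\end{prop}

Since $H$ is monotone, (\ref{crit}) is equivalent to $\sum_k2^{k(1+\gamma)}H(2^k)^{-\gamma}=\infty$. This implies (\ref{lc}) when $H_K\leq H$, so Theorem \ref{mth}(a) follows from the proposition.\vspace{.2cm}\\
{\bf Outline of proof.} We impose on $w$ three conditions at each scale $2^{-j}$. They involve only mollified functions, so a failure survives small changes of $w$, and it is enough to test finitely many $h$ and $\sigma$. This shows that quasi-surely the conditions hold at all small scales (Lemmas \ref{prob} and \ref{slim}). The rest is deterministic. Lemmas \ref{av} and \ref{exi} remove the mollification and give existence. As in \cite{dav}, null sets are handled by enclosing them in small open sets, and as in \cite{all} we use the bounded variation of $u$. Lemma \ref{sh} compares a solution with $j$-trajectories by a telescoping argument like that of \cite{sha}. Finally we show that separation of two solutions would have infinite cost, in a sense defined below, while the cost along a solution is finite.\vspace{.2cm}

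We first define some test functions. Let $Z$ be the set of $(t,x)$ at which $f_j(t,x)$ does not converge to $f(t,x)$. It is Lebesgue null. Enclose it in an open set of measure less than $\delta_k^2$, and delete those time sections which have measure greater than $\delta_k$. The resulting set $U_k$ has open sections, and contains $Z$ apart from a set of times of measure at most $\delta_k$. If $\delta_k\leq2^{-k}$ is small enough and $A_k$ is large enough, the admissible function
\[g^{(k)}=|f|1_{\{|f|>A_k\}}+1_{U_k}\]
satisfies $\int_0^1\|(g^{(k)})_k(t,\cdot)\|_\infty dt\leq2^{-k}$. Let ${\mathcal G}_j$ consist of $|f|$, the components of $f$, and $g^{(1)},\dots,g^{(j)}$.

Put $\alpha=1/(8q_0)$ and $L=L_j=2^{\alpha j/8}$. A $j$-trajectory $v$ on $I$ is {\em tame} if $|J(s,t)|\leq L$ for all $s\leq t$ in $I$. Its {\em cost} is
\[\cl I\quad\text{if }\kappa=0,\qquad\qquad\int_IQ_{\lfloor\sqrt j\rfloor}(w+v)\quad\text{if }\kappa>0.\]
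The conditions on $w$ are as follows. They refer to all closed intervals $I\subset[0,1]$, and to all points $y$ and $j$-trajectories $v$ lying in the ball of radius $2^j$ about 0. The constant $c_0>0$ will be chosen shortly.
\begin{enumerate}
\item[(A$_j$)] For $g\in{\mathcal G}_j$ we have $\left|\int_I(g_{j+1}-g_j)(w+y)\right|\leq2^{-j/2}$. If $\cl I\leq2^{-j/4}$, then also $\left|\int_I\nabla g_j(w+y)\right|\leq2^{-\alpha j}$.
\item[(B$_j$)] Every $j$-trajectory on $I$ of cost at most $c_0\beta(16j,I)$ is tame.
\item[(C$_j$)] (Imposed only if $\kappa>0$.) If $v$ is a tame $j$-trajectory on $I$ and $\sqrt j\leq i<j$, then $\left|\int_I(Q_{i+1}-Q_i)(w+v)\right|\leq2^{-\kappa i/2}$.
\end{enumerate}
Let $\Omega_j$ be the set of $\omega\in X$ with $\omega(0)=0$ and $\|\omega\|\leq2^j$ such that one of these conditions fails for some $w=\sigma\omega+h$ with $\sigma\in\Sigma$ and $h\in K$.

\begin{lemma}\label{prob} If $c_0$ is small enough, then for all large $j$
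\[\IP\left(\operatorname{dist}(W,\Omega_j)<2^{-16j}\right)\leq\exp(-j^{1+1/\gamma}).\]
\end{lemma}

\begin{proof} Divide $[0,1]$ into $O(2^{4j})$ cells with $\cl{\cdot}\leq2^{-4j}$, and call a union of consecutive cells a grid interval. Consider $f_j$, $g_j$, $g_{j+1}$ with their first two derivatives, and $Q_i$ ($i\leq j$) with its first derivative. By (\ref{der}), for large $j$ the supremum over $x$ of each of these has integral at most $2^{3j}$ over $[0,1]$, and at most $2^{-j}$ over a cell.

We first show that tame trajectories are stable. Let $v$ be tame for $w$ on $[s,t]$, and let $v'$ be a $j$-trajectory for $w'$. Suppose that $|w'-w|\leq2^{-12j}$ on $[s,t]$ and $|v'(s)-v(s)|\leq2^{-12j}$. Linearising about $v$ and using variation of constants, we have
\[|v'-v|(r)\leq L\Big(2^{-12j}+2^{-9j}+2^{3j}\sup_{[s,r]}|v'-v|^2\Big).\]
By continuity $|v'-v|\leq2^{-8j}$ on $[s,t]$. If $J'$ denotes the derivative along $v'$, variation of constants then gives $\sup_r|J'(s,r)-J(s,r)|\leq2^{1-5j}L\sup_r|J'(s,r)|$. Thus
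\begin{equation}\label{st}
|v'-v|\leq2^{-8j},\qquad|J'(s,t)-J(s,t)|\leq1.
\end{equation}

Choose a $2^{-16j}$-net of $\Sigma$ with at most $2^{Cj}$ points $\sigma'\in\Sigma$. For each grid interval $I'$, choose the $\exp H_K(16j,I')$ centres $h'$ of a minimal covering of $K$ on $I'$, and extend them continuously to $[0,1]$.

Suppose now that $\|W-\omega\|<2^{-16j}$, $\|\omega\|\leq2^j$, and one of the conditions fails for $w=\sigma\omega+h$ on an interval $I$. If the condition is (B$_j$), replace $I$ by a shortest subinterval $[s,t]$ with $|J(s,t)|\geq L$. On this subinterval the trajectory is tame and still satisfies the cost bound. In all cases $I$ contains a cell, since the integrals over two cells are too small to produce a failure. Let $I'=[s',t']$ be the largest grid interval in $I$. Passing to $I'$ changes the integrals in (A$_j$) and (C$_j$) by $O(2^{-j})$, and changes $|J|$ by a factor of at most 2.

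There are $\sigma'$ and $h'$ such that $w'=\sigma'W+h'$ is within $2^{-12j}$ of $w$ on $I'$. Replace $w$ by $w'$, and replace $y$, or $v(s')$, by any point $y'$ within $2^{-12j}$ of it. By (\ref{st}), the following holds on $I'$ for every such $y'$:
\begin{itemize}
\item in cases (A$_j$) and (C$_j$), the integral concerned is at least half its stated bound in modulus;
\item in case (B$_j$), $|J'(s',t')|\geq L/4$ and the cost is at most $2c_0\beta(16j,I')$.
\end{itemize}
For the last assertion we used that $1/\beta(16j,I')$ is bounded by a polynomial in $j$.

Fix $I'$, $\sigma'$, $h'$, and $g$ or $i$ where relevant. We bound the probability that one of these events occurs for a set of points $y'$, with $|y'|\leq2^{j+1}$, whose measure is at least that of a ball of radius $2^{-12j}$. In cases (A$_j$) and (C$_j$), Markov's inequality and parts (i), (ii), (v) of Proposition \ref{be} give the bound $2^{Cj}\exp(-2^{c\sqrt j})$ with $c>0$.

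In case (B$_j$) put
\[\Gamma=(16j)^{1+1/\gamma}+H_K(16j,I'),\qquad\text{so that}\qquad\beta(16j,I')=(16j)^{1+\gamma}\Gamma^{-\gamma}.\]
Choose an even $m$ between $64\Gamma/(\alpha j)$ and $128\Gamma/(\alpha j)$. It is bounded by a polynomial in $j$. So we can use part (iv) with $i=\lfloor\sqrt j\rfloor$ if $\kappa>0$, and part (iii) if $\kappa=0$. Either gives the bound
\[2^{Cj}(4d/L)^m\exp\left(2c_0C_1m^{1+\gamma}\beta(16j,I')\right).\]
For large $j$ we have $(4d/L)^m\leq e^{-\alpha jm/16}\leq e^{-4\Gamma}$. Also $m^{1+\gamma}\beta(16j,I')\leq(2048/\alpha)^{1+\gamma}\Gamma$. So for small $c_0$ the bound is at most $2^{Cj}e^{-3\Gamma}$.

For each $I'$ there are at most $e^\Gamma$ choices of $h'$, and there are at most $2^{Cj}$ choices of the other data. Summing over them proves the lemma.
\end{proof}

\begin{lemma}\label{slim} The set of paths which belong to infinitely many $\Omega_j$ is slim.
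\end{lemma}

\begin{proof} Let $T_\tau\phi(\omega)=\IE\phi(e^{-\tau}\omega+\sqrt{1-e^{-2\tau}}\,W)$ be the Ornstein--Uhlenbeck semigroup on Wiener space, with generator ${\mathcal L}$. A set is slim if, for every integer $k\geq1$ and $1<m<\infty$, there are functions $\phi$ with $\|(1-{\mathcal L})^k\phi\|_m$ arbitrarily small such that $\phi\geq1$ a.e.\ on an open set containing it. A symmetric Markov semigroup is analytic on $L^m$ \cite[Chapter III]{st}, so $\|(1-{\mathcal L})^kT_\tau\phi\|_m\leq C\tau^{-k}\|\phi\|_m$ for $\tau\leq1$.

Let $\E=2^{-16j}$, let $O_j$ be the open $\E$-neighbourhood of $\Omega_j$, and put $\phi_j=2T_{\E^3}1_{O_j}$. As $\|\omega\|\leq2^j$ on $\Omega_j$, the formula for $T_\tau$ shows that for large $j$ we have $\phi_j\geq1$ on the $\E/2$-neighbourhood of $\Omega_j$. By Lemma \ref{prob},
\[\|(1-{\mathcal L})^k\phi_j\|_m\leq C2^{48kj}\exp(-j^{1+1/\gamma}/m).\]
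This is summable, so we can take $\phi=\sum_{j\geq j_0}\phi_j$ with $j_0$ large.
\end{proof}

It remains to prove that a path $w$ which satisfies (A$_j$), (B$_j$) and (C$_j$) for all large $j$ is good. We fix such a path. Write $\var(u,I)$ for the variation of $u$ on $I$, and $\var(u)$ for its total variation.

\begin{lemma}\label{av} Let $j$ be large, $l\geq j$ and $g\in{\mathcal G}_j$. Let $u$ be continuous and of bounded variation on an interval, with $|u|\leq2^j$. For any family of at most $2\cl{[0,1]}2^{j/4}$ non-overlapping subintervals $I$,
\begin{equation}\label{a1}
\sum_I\left|\int_I(g_l-g_j)(w+u)\right|\leq C2^{-\alpha j}(1+\var(u)).
\end{equation}
Moreover $f(t,w+u)$ is integrable, and $f_l(t,w+u)\rightarrow f(t,w+u)$ in $L^1(dt)$.
\end{lemma}

\begin{proof} If $I=[a,b]$ and $\cl I\leq2^{-j/4}$, then Fubini's theorem and (A$_j$) give
\begin{equation}\label{a2}\begin{split}
\left|\int_I\{g_j(w+u)-g_j(w+u(a))\}\right|&=\left|\int_a^b\left(\int_r^b\nabla g_j(t,w(t)+u(r))dt\right)\cdot du(r)\right|\\&\leq2^{-\alpha j}\var(u,I).\end{split}
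\end{equation}
For $n\geq j$, cut the given intervals into $O(2^{n/4})$ pieces with $\cl\cdot\leq2^{-(n+1)/4}$. On each piece use (\ref{a2}) at levels $n$ and $n+1$, and the first part of (A$_n$). This gives
\[\sum_I\left|\int_I(g_{n+1}-g_n)(w+u)\right|\leq C2^{-n/4}+2^{1-\alpha n}\var(u),\]
and summation over $n$ gives (\ref{a1}).

In particular, for large $k$ and all $l\geq k$,
\[\int(g^{(k)})_l(w+u)\leq2^{-k}+C2^{-\alpha k}(1+\var(u)).\]
The sections of $U_k$ are open, so $1_{U_k}\leq\liminf_l(g^{(k)})_l$. By Fatou's lemma, on letting $k\rightarrow\infty$, the point $(t,w(t)+u(t))$ lies outside $Z$ for almost all $t$. So $f_l(t,w+u)\rightarrow f(t,w+u)$ almost everywhere. Since $|f_l|\leq A_k+(g^{(k)})_l$, the same bound shows that the sequence is uniformly integrable.
\end{proof}

\begin{lemma}\label{exi} For large $i$ and all $l\geq i$, an $l$-trajectory starting in the ball of radius $2^{i-1}$ stays in the ball of radius $2^i$. Equation {\rm(\ref{eq2})} has a solution on $[s,1]$ for all $s$ and $y$.
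\end{lemma}

\begin{proof} An $l$-trajectory satisfies $\var(v,I)\leq\int_I|f|_l(w+v)$. If $|v|\leq2^i$ on $I$, we compare $|f|_l$ with $|f|_i$ by (\ref{a1}), use (\ref{der}), and absorb the variation term. The result is
\[\var(v,I)\leq C2^{\theta i}\cl I+C2^{-\alpha i}.\]
As $\theta<1$, the first assertion follows. The inequality also shows that the $l$-trajectories $v_l$ from $(s,y)$ are equicontinuous and have bounded variations. Let $u$ be the uniform limit of a subsequence. By (\ref{a1}),
\[v_l(t)=y+\int_s^tf_i(w+v_l)+O(2^{-\alpha i}).\]
Let $l\rightarrow\infty$ and then $i\rightarrow\infty$. By the last part of Lemma \ref{av}, $u$ solves (\ref{eq2}).
\end{proof}

From now on constants, and the meaning of `large', may depend on the solutions under consideration, but not on subintervals of their domains.

\begin{lemma}\label{sh} Let $u$ solve {\rm(\ref{eq2})}, let $[a,b]$ lie in its domain, and let $j$ be large. Suppose that every $j$-trajectory on a subinterval of $[a,b]$ which stays within $2^{-\alpha j/4}$ of $u$ is tame. Then every $j$-trajectory $v$ with $|v(a)-u(a)|\leq2^{-\alpha j}$ satisfies $|v-u|\leq C2^{-7\alpha j/8}$ on $[a,b]$.
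\end{lemma}

\begin{proof} Divide $[a,b]$ into at most $2\cl{[0,1]}2^{j/4}$ intervals $I_k=[t_k,t_{k+1}]$ with $t_0=a$ and $\cl{I_k}\leq2^{-j/4}$. Let $z_k$ be the $j$-trajectory from $(t_k,u(t_k))$. By Lemma \ref{exi} it stays in the ball of radius $2^j$. Applying (\ref{a2}) with $g=|f|$ to both $z_k$ and $u$, we get
\[\var(z_k,I_k)\leq\int_{I_k}|f|_j(w+u)+2^{-\alpha j}\{\var(z_k,I_k)+\var(u,I_k)\}.\]
By (\ref{a1}), $\int|f|_j(w+u)$ is bounded in $j$. Hence $\sum_k\var(z_k,I_k)\leq C$. Let $\Delta_k$ be the maximum of $|u-z_k|$ on $I_k$, attained at $t_k'$. Then (\ref{a2}) gives
\[\Delta_k\leq\left|\int_{t_k}^{t_k'}(f-f_j)(w+u)\right|+d\,2^{-\alpha j}\{\var(z_k,I_k)+\var(u,I_k)\}.\]
So $\sum\Delta_k\leq C2^{-\alpha j}$, by Lemma \ref{av} with $l\rightarrow\infty$.

Put $y_0=v(a)$ and $y_k=z_{k-1}(t_k)$ for $k\geq1$. For $0\leq\lambda\leq1$ let $v_{k,\lambda}$ be the $j$-trajectory starting at time $t_k$ from $y_k+\lambda(u(t_k)-y_k)$. Then $v_{0,0}=v$, and $v_{k,1}=z_k$ agrees with $v_{k+1,0}$ after time $t_{k+1}$. Consider the first time, if any, at which one of these trajectories is at distance $2^{-\alpha j/4}$ from $u$. Up to that time they are all tame, so $|\partial_\lambda v_{k,\lambda}|\leq L|u(t_k)-y_k|$. Integrating in $\lambda$ and summing in $k$, we find that each is within
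\[(L+1)\left(2^{-\alpha j}+\sum\Delta_k\right)\leq C2^{-7\alpha j/8}\]
of $u$. For large $j$ there is therefore no such first time, and the bound holds throughout $[a,b]$.
\end{proof}

\begin{lemma}\label{cost} Suppose $\kappa>0$ and let $u$ solve {\rm(\ref{eq2})}. There is a finite, nonnegative, additive function $\nu$ of subintervals of its domain such that, for all large $i$ and all $I$,
\[\int_IQ_i(w+u)\leq\nu(I)+C2^{-\kappa i/4}.\]
\end{lemma}

\begin{proof} Let $j=\lceil8/\alpha\rceil i$. Cut $I$ into $O(2^{\kappa i/4})$ pieces of length at most $2^{-\kappa i/4}$. By (\ref{der}) and H\"older's inequality, a $j$-trajectory on part of one piece has cost at most $C2^{2\sqrt j}2^{-\kappa i(1-2/q)/4}$. This is exponentially small in $j$, so by (B$_j$) every such trajectory near $u$ is tame. By Lemma \ref{sh}, the $j$-trajectory starting on $u$ at the left end of a piece stays within $C2^{-7i}$ of $u$. Applying (C$_j$) to it, and using (\ref{der}), we see that the integral of $(Q_{i+1}-Q_i)(w+u)$ over the piece has modulus at most $2^{-\kappa i/2}+C2^{-4i}$. Therefore
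\[\left|\int_I(Q_{i+1}-Q_i)(w+u)\right|\leq C2^{-\kappa i/4},\]
and we can take $\nu(I)=\lim_i\int_IQ_i(w+u)$.
\end{proof}

We can now finish the proof of Proposition \ref{loc}. Suppose that $u$ and $\tilde u$ are distinct solutions of (\ref{eq2}) with the same initial condition. For large $k$ let $s_k$ be the first time at which $|u-\tilde u|=2^{-\alpha2^k}$. The intervals $I_k=[s_k,s_{k-1}]$ do not overlap. With $j=2^k$, the distance $|u-\tilde u|$ equals $2^{-\alpha j}$ at the left end of $I_k$, equals $2^{-\alpha j/2}$ at the right end, and is at most $2^{-\alpha j/2}$ in between.

Some $j$-trajectory on a subinterval of $I_k$ must stay within $2^{1-\alpha j/4}$ of $u$ and fail to be tame. Otherwise we could apply Lemma \ref{sh} to both $u$ and $\tilde u$, with $v(s_k)=u(s_k)$, and obtain $2^{-\alpha j/2}\leq C2^{-7\alpha j/8}$. By (B$_j$), the cost of this trajectory exceeds $c_0\beta(2^{k+4},I_k)$.

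If $\kappa=0$, the cost is at most $\cl{I_k}$. If $\kappa>0$, then by (\ref{der}) and Lemma \ref{cost} it is at most
\[\nu(I_k)+C2^{-\kappa\sqrt j/4}+C2^{3\sqrt j-\alpha j/4}.\]
In either case the sum over $k$ is finite. This contradicts (\ref{lc}), and so $w$ is good.

\section{Proof of Theorem \ref{mth}(b)}\label{ex}

Throughout this section $n_k=2^k$, and $k\geq k_1$ with $k_1$ large. We give two constructions. Each uses time intervals $I_k=[s_k,s_{k-1}]$ with $s_k\downarrow0$, and on $I_k$ it takes two solutions from one scale of separation to the next. Successive scales of separation are also used by Hess-Childs and Rowan \cite{hr}, for drifts of negative regularity. Here the drift alone cannot separate solutions, and the work is done by the choice of $h$.\vspace{.2cm}\\
{\bf A continuous drift.} Suppose we are given $t_k>0$ and positive integers $N_k$ such that
\begin{equation}\label{par}
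3\sum t_k\leq1,\qquad N_k\leq n_k^C,\qquad N_kt_k/n_k\rightarrow\infty.
\end{equation}
Let $I_k$ have length $3t_k$, and let $I_k'$ be its middle third. Let $\chi_k$ be any smooth function with values in $[0,1]$ which is supported in $I_k$ and equals 1 on $I_k'$. Let ${\mathcal P}_k$ be the set of trigonometric polynomials
\[P(t)=(2N_k+1)^{-1/2}\Big\{\xi_0+\sqrt2\sum_{l=1}^{N_k}\Big(\xi_l\cos\frac{2\pi lt}{t_k}+\xi_{-l}\sin\frac{2\pi lt}{t_k}\Big)\Big\}\]
with all $|\xi_l|\leq n_k$. Let $K$ be the compact set of functions
\begin{equation}\label{hh}
h(t)=e_1\sum_ke^{-n_k}\int_0^t\chi_k(r)P_k(r)dr,\qquad P_k\in{\mathcal P}_k.
\end{equation}

\begin{prop}\label{osc} Under {\rm(\ref{par})} there is a continuous, compactly supported $f$ such that, for almost every $W$, equation {\rm(\ref{eq1})} with $w=W+h$ has two distinct solutions from $(0,0)$ for some $h\in K$.
\end{prop}

We first take $d=1$ and ignore the support condition. Put
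\[\E_k=e^{-32n_k},\qquad a_k=120\left(\frac{n_k}{N_kt_k}\right)^{1/2}.\]
For large $k$ and $t\in I_k$ define $f(t,x)=a(t)\sin(x/\E_k)$. Here $a(t)=a_k$ on $I_k'$, and $a(t)$ falls linearly to zero in time $\E_k$ on either side of $I_k'$. Let $f$ vanish at all other times. Since $a_k\rightarrow0$, $f$ is continuous.

\begin{lemma}\label{ph} Let $k$ be large. Prescribe non-random values of two solutions $x,y$ at time $s_k$, with $\pi\E_{k+1}\leq y-x<2\pi\E_{k+1}$. With probability at least $1-e^{-n_k/4}$, there is a choice of $P_k\in{\mathcal P}_k$ for which $\pi\E_k<y-x<2\pi\E_k$ at time $s_{k-1}$.
\end{lemma}

\begin{proof} Write $n,N,\E$ for $n_k,N_k,\E_k$, and put $\eta=e^{-n}$, so that $\E=\eta^{32}$. By periodicity and uniqueness on $I_k$, the difference $D=y-x$ stays in $(0,2\pi\E)$. Put $z=(x+y)/2$ and $\Phi=\log\tan(D/4\E)$. Then
\[\dot D=2a(t)\cos(z/\E)\sin(D/2\E),\qquad\dot\Phi=a(t)\E^{-1}\cos(z/\E).\]
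Initially $\Phi\geq-32n-1$, and outside $I_k'$ it changes by at most 2. We want $\Phi>0$ at the end, so it suffices to make $\Phi$ increase by $39n$ over $I_k'$.

For fixed $P\in{\mathcal P}_k$ the process $z$ is adapted, and $x-W$, $y-W$, $z-W$ have Lipschitz constant at most 2. It\^o's formula for $\cos(z/\E)$ gives
\begin{equation}\label{ito}
\left|\E^{-1}\int_{I_k'}\cos(z/\E)dt-2M_P\right|\leq8,\qquad M_P=-\int_{I_k'}\sin(z/\E)dW.
\end{equation}
It also provides a version of $M_P$ which is continuous in $P$. We shall show that $\sup_PM_P$ is large, by the second moment method used for directed polymers in \cite{bol}.

We begin with the covariations. Divide $I_k'$ into cells of length between $\E^{3/2}$ and $2\E^{3/2}$. For $Y=e^{ilW/\E}$ with $l=1,2$, It\^o's formula gives $|\int Ydt|\leq4\E^2+2\E|\int YdW|$ on each cell. Let $G$ be the event that all these stochastic integrals have modulus at most $\E^{5/8}$. The exponential martingale inequality gives $\IP(G^c)\leq\exp(-\E^{-1/5})$. Let $\psi$ be any function with Lipschitz constant at most 4. Freezing $\psi$ on each cell, we find that on $G$
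\begin{equation}\label{avg}
\left|\int_Ie^{i(lW+\psi)/\E}dt\right|\leq C(\eta^4|I|+\E^{3/2})\qquad(l=1,2)
\end{equation}
for every interval $I\subset I_k'$.

Let $z,\tilde z$ correspond to $P,\tilde P$. The covariation over $I_k'$ is
\[[M_P,M_{\tilde P}]=\frac12\int_{I_k'}\left(\cos\frac{z-\tilde z}\E-\cos\frac{z+\tilde z}\E\right)dt.\]
On $G$ the second term contributes $O(\eta^4)$, by (\ref{avg}). In particular $[M_P,M_P]\geq t_k/3$. For the first term, consider a window $[s,s+\E\eta^{-3}]\subset I_k'$. Applying (\ref{avg}) to the drift terms of the four solutions, we have on this window
\[\frac{(z-\tilde z)(t)}\E=\frac{(z-\tilde z)(s)}\E+\frac\eta\E(P-\tilde P)(s)(t-s)+O(\eta).\]
So if $|(P-\tilde P)(s)|\geq\eta$, the mean of $\cos((z-\tilde z)/\E)$ over the window is $O(\eta)$. Integrating in $s$, we obtain on $G$
\begin{equation}\label{br}
[M_P,M_{\tilde P}]\leq\tfrac12S(P,\tilde P)+C\eta,\qquad S(P,\tilde P)=\left|\{s\in I_k':|(P-\tilde P)(s)|<\eta\}\right|.
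\end{equation}

Put $\delta=t_k/(2N+1)$ and $\lambda=(n/\delta)^{1/2}$. Note that $\lambda$ is bounded by a power of $n$. Suppose for the moment that the coefficients of $P$ and $\tilde P$ are independent standard normal variables. The covariance of $P$ is a Dirichlet kernel. Hence the values of $P-\tilde P$ at the points $s+l\delta$, $0\leq l\leq2N$, are independent normal variables of variance 2. Now $S/\delta$ is the average, over $s$ in an interval of length $\delta$, of the number of these values which are less than $\eta$ in modulus. By Jensen's inequality, the mean of $e^{\lambda^2S/2}$ is at most
\[(1+\eta e^{n/2})^{2N+1}=1+O(Ne^{-n/2}).\]
Let $\Pi$ be the law of $P$ conditioned to lie in ${\mathcal P}_k$. The conditioning event has probability $1-O(Ne^{-n^2/2})$, so the mean under $\Pi\times\Pi$ is also $1+O(Ne^{-n/2})$.

Define
\[Z_P=\exp\left(\lambda M_P-\tfrac12\lambda^2[M_P,M_P]\right),\qquad\bar Z=\int Z_P\,\Pi(dP),\]
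so that $\IE\bar Z=1$. The product $Z_PZ_{\tilde P}$ equals $\exp(\lambda^2[M_P,M_{\tilde P}])$ times the terminal value of an exponential martingale. Using (\ref{br}) on $G$ and the Cauchy--Schwarz inequality on $G^c$, we get
\[\IE Z_PZ_{\tilde P}\leq e^{C\lambda^2\eta}e^{\lambda^2S(P,\tilde P)/2}+e^{C\lambda^2}\IP(G^c)^{1/2}.\]
Therefore $\IE\bar Z^2\leq1+e^{-n/3}$. By Chebyshev's inequality, with probability at least $1-e^{-n/4}$ the event $G$ occurs and $\bar Z\geq1/2$. Then some $P$ has $Z_P\geq e^{-1}$, and hence
\[M_P\geq\lambda t_k/6-1\geq(nNt_k)^{1/2}/6-1.\]
By (\ref{ito}) and the choice of $a_k$, $\Phi$ increases over $I_k'$ by at least $40n-10$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}] Fix a large $k_0$ and let $k'>k_0$. Start two solutions at time $s_{k'}$ from $0$ and $\pi\E_{k'+1}$, and apply Lemma \ref{ph} successively for $k=k',k'-1,\dots,k_0$. At each stage take the first successful $P_k$ in a fixed dense sequence, so that the choice is measurable and depends only on $W$ up to time $s_{k-1}$. Take $P_k=0$ for all other $k$. By independence of increments, all stages succeed with probability at least $1-\sum_{k\geq k_0}e^{-n_k/4}$. With at least the same probability, this happens for infinitely many $k'$.

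For such a path $W$ let $k'\rightarrow\infty$ along successful values. Since $K$ is compact and $f$ is bounded and continuous, the Arzel\`a--Ascoli theorem gives a limit $h\in K$ and two solutions from $(0,0)$ which differ at every $s_k$, $k\geq k_0$. As $k_0$ is arbitrary, almost every $W$ admits such solutions for some $k_0$.

For general $d$ we use this drift in the first coordinate and zero in the others. Finally we multiply by a compactly supported cutoff equal to 1 near $x=0$. The two solutions are unaffected near time 0, and extend to $[0,1]$ by Peano's theorem.
\end{proof}

\noindent{\bf A critical drift.} On the critical line the opponent has a cheaper strategy, which is to hold the solutions near a repelling point.

\begin{prop}\label{rep} Suppose $d/p+2/q=1$. Let $T_k\leq n_k^C$ be positive integers with $\sum n_k^qT_k^{1-q}<\infty$. There are $f\in L^{q,p}$ and sets $K_k\subset X$, each having at most $e^{C_2T_k}$ members, all of norm at most $C_2T_ke^{-n_k}$, with the following property. For almost every $W$, equation {\rm(\ref{eq1})} with $w=W+h$ has two distinct solutions from $(0,0)$ for some $h=\sum h_k$ with $h_k\in K_k$. The constant $C_2$ depends only on $d$.
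\end{prop}

\begin{proof} Constants in this proof depend only on $d$. Let $r_k=e^{-n_k}$. Let $I_k$ consist of $2T_k$ steps of length $r_k^2$, alternately {\em idle} and {\em active}, beginning with an idle one. Put $R=2\sqrt d+4$, and fix a smooth vector field $\varphi$ with $\varphi(x)=x$ for $|x|\leq R$ and $\varphi(x)=0$ for $|x|\geq R+1$. Let $c_1=\IP(\|W\|\leq1)/2$ and $a_k=2n_k/(c_1T_k)$, which tends to zero. Define
\[f(t,x)=a_kr_k^{-1}\varphi(x/r_k)\]
on the active steps of $I_k$, and $f=0$ at other times. Since $q(1-d/p)=2$,
\[\int_0^1\|f(t,\cdot)\|_p^qdt=\|\varphi\|_p^q\sum T_ka_k^q<\infty.\]
Also $\sup_x|f(t,x)|$ is integrable.

Let $K_k$ consist of the continuous functions with the following properties. They vanish at 0 and are constant off the idle steps of $I_k$. On each of those steps they are linear, with increment in $r_k\Z^d$. Their total variation is at most $C_3T_kr_k$, where $C_3$ is fixed below. Counting integer vectors of length $dT_k$ and $\ell^1$ norm $O(T_k)$ gives $\#K_k\leq e^{C_2T_k}$.

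On $I_k$ measure distance in units of $r_k$ and time in units of $r_k^2$. Let $o_l$ be the greatest displacement of $W$ from its initial value during step $l$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely the following hold for all large $k$: $\sum_lo_l\leq CT_k$, and at least $c_1T_k$ active steps have $o_l\leq1$.

Take such a $k$, with $e^{a_k}<2$. Suppose two solutions satisfy $|x|\leq1$ and $e^{-n_k}\leq|x-y|<2$ at time $s_k$. Before each active step $l$ choose the increment of $h_k$ as follows.
\begin{itemize}
\item If $o_l\leq1$ and $|x-y|<1$, arrange that $|x|\leq\sqrt d$ at the start of the step. Both solutions then stay in the ball of radius $R$, and $x-y$ is multiplied by $e^{a_k}$.
\item Otherwise arrange that $R+3+o_l\leq|x|\leq R+3+o_l+2\sqrt d$ at the start of the step. The drift then vanishes along both solutions, and $x-y$ is unchanged.
\end{itemize}
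The increments have total size at most $C\sum_l(1+o_l)\leq C_3T_k$, so $h_k\in K_k$. As $a_kc_1T_k=2n_k$, at time $s_{k-1}$ we have $1\leq|x-y|<2$. Also $|x|\leq CT_k$. Since $r_k/r_{k-1}=e^{-n_{k-1}}$, for large $k$ the starting conditions for $I_{k-1}$ hold.

Now start at time $s_{k'}$ from $0$ and $r_{k'+1}e_1$, in the original units, and let $k'\rightarrow\infty$. We pass to the limit as in Proposition \ref{osc}, using the continuity of $f$ in $x$ and the integrability of $\sup_x|f|$.
\end{proof}

To deduce Theorem \ref{mth}(b), note that the numbers $b_k=n_k^{1+\gamma}H(n_k)^{-\gamma}$ have a finite sum. So do the larger numbers $b_k'=\sum_l(2/3)^{|k-l|}b_l$, and $b_{k+1}'\leq\frac32b_k'$. Put
\[H_k=(n_k^{1+\gamma}/b_k')^{1/\gamma}\leq H(n_k),\]
so that $H_{k+1}\geq2H_k$. Let $c>0$ be small. If $\gamma>1$, use Proposition \ref{rep} with $T_k=\lfloor cH_k\rfloor$. If $\gamma=1$, use Proposition \ref{osc} with $N_k=\lfloor cH_k/n_k\rfloor=\lfloor cn_k/b_k'\rfloor$ and with any summable $t_k$ such that $t_k/b_k'\rightarrow\infty$.

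In both cases $K$ is a compact set of sums $\sum h_k$, with $\|h_k\|\leq2^{-n_k-2}$ if $k_1$ is large. Thus $H_K(n)=0$ for $n\leq n_{k_1}$. For $n_k<n\leq n_{k+1}$, the terms of index greater than $k$ contribute at most $2^{-n-1}$. When $\gamma>1$, the sum of the other terms takes at most $\exp(2cC_2H_k)$ values. When $\gamma=1$, it lies in the unit ball of a space of dimension at most $3\sum_{l\leq k}N_l\leq12cH_k/n_k$. The unit ball of a normed space of dimension $D$ can be covered by $(3/r)^D$ balls of radius $r\leq1$. In both cases, therefore, $H_K(n)\leq CcH_k$ with $C$ depending only on $d$. For small $c$ this is at most $H(n)$, and the proof of Theorem \ref{mth} is complete.

\section{An Application}\label{app}

We now determine how smooth a perturbation must be in order to be harmless. Let $\mu_1,\mu_2,\dots$ be numbers such that $\mu_1\geq1$, $\mu_r/r$ is nondecreasing, and $\mu_{2r}/\mu_r$ is bounded. Put $M_r=\mu_1\cdots\mu_r$. The Denjoy--Carleman class $C\{M\}$ consists of the smooth $h\in X$ such that, for some $A$,
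\begin{equation}\label{cm}
\|h^{(r)}\|\leq A^{r+1}M_r\qquad(r\geq0).
\end{equation}

\begin{thm}\label{dc} {\rm(a)} Suppose $\sum_r(r\mu_r)^{-1/2}=\infty$. Let $f$ be bounded, or more generally let $f\in L^{q,p}$ with $\gamma=1$. Then, for quasi-every $W$, the path $\sigma W+h$ is good for every invertible $\sigma$ and every $h\in C\{M\}$.

{\rm(b)} Suppose the series converges. Then there is a continuous, compactly supported $f$ such that, for almost every $W$, equation {\rm(\ref{eq1})} with $w=W+h$ has two distinct solutions from $(0,0)$ for some $h\in C\{M\}$.
\end{thm}

\begin{proof} Put $n_k=2^k$ and $b_k=(n_k/\mu_{n_k})^{1/2}$. This sequence is nonincreasing and at most 1. By condensation, the series converges if and only if $\sum b_k$ does. Note also that $\mu_r$ is bounded by a polynomial.

(a) It suffices to treat the set $K$ defined by (\ref{cm}) for a fixed integer $A$. We have $M_n/n!\leq(\mu_n/n)^n$. So on an interval of length $n/(4A\mu_n)$, each $h\in K$ is within $A4^{-n}$ of its Taylor polynomial of degree $n-1$. On any interval $I$, the set $K$ is therefore within $A4^{-n}$ of a space of piecewise polynomials of dimension $O(n+\mu_n|I|)$. As $K$ is bounded, this gives
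\[H_K(n,I)\leq C(n^2+n\mu_n|I|),\qquad\beta(n_k,I)\geq\frac{cb_k^2}{b_k^2+|I|}.\]
Suppose $\sum\beta(n_k,I_k)<\infty$ for some non-overlapping intervals $I_k$. Then $\sum b_k^2<\infty$, and
\[\Big(\sum b_k\Big)^2\leq\sum\frac{b_k^2}{b_k^2+|I_k|}\ \sum(b_k^2+|I_k|)<\infty,\]
contrary to hypothesis. So Proposition \ref{loc} applies.

(b) We arrange that the functions (\ref{hh}) lie in $C\{M\}$. Since $\mu_m/\mu_l\leq(2m/l)^C$ for $l\leq m$, there is $C_4$ with $\mu_m^m\leq C_4^mM_m$ for all $m$. Fix $k_2$ so large that $m=n_{k-k_2}$ satisfies $C_4^m\leq e^{n_k/2}$. Choose summable $t_k$ with $t_k/b_{k-k_2}\rightarrow\infty$, and put $N_k=\lfloor t_k\mu_m/2\pi\rfloor$. Then (\ref{par}) holds for $k\geq k_1$ if $k_1$ is large.

Let $\mu_r^*=\max(\mu_r,\mu_m)$ and $M_r^*=\mu_1^*\cdots\mu_r^*$, so that $M_r^*\leq e^{n_k/2}M_r$. For large $k$,
\[\sum_r1/\mu_r^*\leq2\sum_{l\geq k-k_2}b_l^2\leq Cb_{k-k_2}\leq t_k.\]
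Following \cite[Section 1.3]{hor}, take the indicator of the interval of length $2t_k$ concentric with $I_k$, and convolve it with the uniform probability densities on centred intervals of lengths $1/\mu_1^*,1/\mu_2^*,\dots$. This gives a permissible $\chi_k$ with $|\chi_k^{(r)}|\leq2^rM_r^*$. For $P\in{\mathcal P}_k$ we have $|P^{(r)}|\leq n_k^C\mu_m^r$. By Leibniz's rule, each function (\ref{hh}) satisfies
\[|h^{(r+1)}|\leq e^{-n_k}n_k^C3^rM_r^*\leq n_k^Ce^{-n_k/2}3^rM_r\qquad\text{on }I_k.\]
So $h$ is smooth, also at $t=0$, and belongs to $C\{M\}$. Proposition \ref{osc} completes the proof.
\end{proof}

The real analytic functions correspond to $\mu_r=r$ and fall under (a). The Gevrey classes, with $\mu_r=r^s$ and $s>1$, fall under (b). For $\mu_r=r\log^a(r+2)$ with $a\geq0$, the conclusion of (a) holds exactly when $a\leq2$, whereas the class is quasi-analytic exactly when $a\leq1$.

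For the drift in (b), no set of good paths of positive probability is invariant under addition of smooth functions vanishing at 0. Thus, even for continuous $f$, Davie's theorem cannot be derived from an almost sure property of the Brownian path which is preserved by all such perturbations.

\end{document}
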